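\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\Oe}{\mathcal{O}_E}
\newcommand{\Of}{\mathcal{O}_F}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hS}{\hat{S}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Strong shift equivalence: a short proof]{A Short Proof of the Strong Shift Equivalence Theorem for $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}


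\begin{abstract}
Muhly, Pask, and Tomforde proved that the Cuntz-Pimsner algebras of two essential, regular, elementary strong shift equivalent $C^*$-correspondences are complementary full corners of a third Cuntz-Pimsner algebra. We give a short proof directly from the universal property, without the gauge-invariant uniqueness theorem. The argument does not need the correspondences to be essential.
\end{abstract}

\maketitle

\section{Introduction}

The theorem discussed here has its roots in the papers of Williams \cite{Wil} and of Cuntz and Krieger \cite{CK}. Williams showed that conjugacy of shifts of finite type is generated by a single move on matrices with non-negative integer entries, which replaces a product $RS$ by $SR$. Cuntz and Krieger showed that their $C^*$-algebras, taken up to Morita equivalence, are conjugacy invariants.

Muhly, Pask, and Tomforde \cite{MPT} replaced the matrices by $C^*$-correspondences. Suppose that $E \cong R \otimes_B S$ and $F \cong S \otimes_A R$ are essential, regular $C^*$-correspondences over $A$ and $B$, respectively. Their main result \cite[Theorem~3.14]{MPT} says that the Cuntz-Pimsner algebras $\Oe$ and $\Of$ are Morita equivalent. It says further that, when $R$ and $S$ are chosen to be essential, $\Oe$ and $\Of$ are complementary full corners of $\OX$, where $X = S \oplus R$ is the so-called bipartite inflation. Their proof reduces to essential $R$ and $S$, verifies the Cuntz-Pimsner relation by computing with compact operators on $X \otimes X$, obtains injectivity from the gauge-invariant uniqueness theorem, and identifies the corners by a case analysis on the parities of monomials.

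Several other treatments have appeared since. Brix, Mundey, and Rennie \cite{BMR} streamline the original argument, for $\sigma$-unital algebras and countably generated modules. Kakariadis and Katsoulis \cite{KK} approach the subject through Pimsner dilations; see also \cite{BDR}. Ery\"uzl\"u \cite{Ery} constructs a category of essential correspondences and a Cuntz-Pimsner functor on it, and then obtains the Morita equivalence as an application. A closely related functor is due to Meyer and Sehnem \cite{MS}.

Our proof is an elimination of generators. Inside $\OX$, each element of $R$ is a limit of sums of terms $(rs){s'}^*$. So $\OX$ is generated by $S$ and the image of $\Oe$. The extra generators $S$ add nothing to the corner, since they can enter it only through products $s^*s'$, and these lie in $A$. Nor do they impose any relation on $\Oe$, since a representation of $\Oe$ on $H$ extends to one of $\OX$ on $H \oplus (S \otimes_A H)$. All that we assume about Cuntz-Pimsner algebras is their definition. We need no uniqueness theorem, gauge action, Fock module, tensor power, frame, dilation, or functor. There is also no reduction to the essential case, and Theorem~\ref{main} holds without that hypothesis, a point left open in \cite[\S 4]{MPT}.

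We keep from \cite{MPT} the correspondence $X$ and the map $r \otimes s \mapsto rs$; for graphs these appear in \cite{Bat, DS}. The two lemmas in Section~\ref{prelim} are known, and we include their short proofs. The space $S \otimes_A H$ is Rieffel's induced space \cite{Rie}, and Hilbert module versions of it underlie the functors in \cite{Ery, MS}.

Section~\ref{prelim} fixes the terminology and Section~\ref{proof} proves the theorem. Section~\ref{noness} comments on non-essential correspondences and on two known refinements, and Section~\ref{graphs} shows what the proof says for graphs.

\section{Preliminaries} \label{prelim}

If $U, V, \ldots$ are subsets of a $C^*$-algebra, then $[UV\cdots]$ denotes the closed linear span of the products $uv\cdots$. Inner products are linear in the second variable. Our reference for Hilbert modules is \cite{Lan}.

\subsection{$C^*$-correspondences and their tensor products}

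For a right Hilbert $B$-module $Y$, we write $\Li(Y)$ for the adjointable operators. The ideal $\K(Y)$ of compact operators is the closed span of the maps $\Theta_{y,y'} : y'' \mapsto y \ip{y'}{y''}$. A $*$-homomorphism $\phi_Y : A \to \Li(Y)$ makes $Y$ a \emph{$C^*$-correspondence from $A$ to $B$} (\emph{over $A$}, if $A = B$), and we abbreviate $\phi_Y(a)y$ to $ay$. One calls $Y$ \emph{regular} if $\phi_Y$ is injective and has range in $\K(Y)$, and \emph{essential} if the elements $ay$ span a dense subspace. We never assume that a correspondence is essential.

If $Z$ is a $C^*$-correspondence from $B$ to $C$, then $Y \otimes_B Z$ is the Hausdorff completion of the algebraic tensor product for the form
$$\ip{y \otimes z}{y' \otimes z'} = \ip{z}{\ip{y}{y'}z'}.$$
The map $T \mapsto T \otimes 1$ is a $*$-homomorphism from $\Li(Y)$ to $\Li(Y \otimes_B Z)$, and $A$ acts on $Y \otimes_B Z$ by $\phi_Y(a) \otimes 1$.

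\begin{lemma}[cf.\ {\cite[\S 4]{FMR}}] \label{compact}
Suppose that $\phi_Z$ is injective and $T \in \Li(Y)$. If $T \otimes 1$ is compact, then so is $T$.
\end{lemma}

\begin{proof}
If $T' \otimes 1 = 0$, then $\ip{z}{\ip{T'y}{T'y}z'} = 0$ for all $y, z, z'$, and so $T' = 0$. Thus $T' \mapsto T' \otimes 1$ is isometric. Let $(k_\lambda)$ be an approximate unit for $\K(Y)$. The bounded net $(k_\lambda \otimes 1)$ tends to $1$ pointwise and $T \otimes 1$ is compact, so
$$\| k_\lambda T - T \| = \| (k_\lambda \otimes 1)(T \otimes 1) - T \otimes 1 \| \to 0. \qedhere$$
\end{proof}

\subsection{Cuntz-Pimsner algebras}

Let $Y$ be a $C^*$-correspondence over $A$. A \emph{representation} $(t,\pi)$ of $Y$ in a $C^*$-algebra $C$ consists of a linear map $t : Y \to C$ and a $*$-homomorphism $\pi : A \to C$ with
$$t(y)^*t(y') = \pi(\ip{y}{y'}) \qquad \text{and} \qquad \pi(a)t(y) = t(ay).$$
It follows that $t$ is contractive and that $t(y)\pi(a) = t(ya)$. There is a $*$-homomorphism $\psi_t : \K(Y) \to C$ with $\psi_t(\Theta_{y,y'}) = t(y)t(y')^*$, and it satisfies $\psi_t(k)t(y) = t(ky)$ \cite[\S 2]{Kat}.

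We need the Cuntz-Pimsner algebra \cite{Pim, Kat} only for regular $Y$. In that case $(t,\pi)$ is called \emph{coisometric} if $\pi = \psi_t \circ \phi_Y$. The algebra $\mathcal{O}_Y$ is generated by a coisometric representation $(t_Y,\pi_Y)$ that is universal: every coisometric representation has the form $(\rho \circ t_Y, \rho \circ \pi_Y)$ for a $*$-homomorphism $\rho$ defined on $\mathcal{O}_Y$.

\begin{lemma}[{\cite[Proposition~2.5]{AM}, \cite[\S 2.2]{MS}}] \label{criterion}
A representation $(t,\pi)$ of a regular $C^*$-correspondence $Y$ in $C$ is coisometric if and only if $\pi(A) \subseteq [t(Y)C]$.
\end{lemma}

\begin{proof}
The range of $\psi_t$ lies in $[t(Y)C]$, so the condition is necessary. If it holds, then $d := \pi(a) - \psi_t(\phi_Y(a))$ lies in $[t(Y)C]$. But $d^*t(y) = t(a^*y) - t(a^*y) = 0$ for all $y$, and hence $d^*d = 0$.
\end{proof}

\subsection{Corners}

The multiplier algebra $\M(C)$ of a $C^*$-algebra $C$ is $\Li(C)$, where $C$ is viewed as a Hilbert module over itself. For a projection $P \in \M(C)$, the corner $PCP$ is \emph{full} if it lies in no proper closed ideal of $C$. The corners $PCP$ and $QCQ$ are \emph{complementary} if $P + Q = 1$. Complementary full corners are Morita equivalent, by way of the bimodule $PCQ$ \cite[Theorem~1.1]{BGR}.

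\section{Elementary Strong Shift Equivalence and Corners of $\OX$} \label{proof}

\begin{definition}[\cite{MPT}]
Let $R$ be a $C^*$-correspondence from $A$ to $B$, and let $S$ be one from $B$ to $A$. Correspondences isomorphic to $R \otimes_B S$ and $S \otimes_A R$ are said to be \emph{elementary strong shift equivalent}. The \emph{bipartite inflation of $S$ by $R$} is the $C^*$-correspondence $X = S \oplus R$ over $A \oplus B$ with operations
\begin{gather*}
(a,b)(s,r) = (bs, ar), \qquad (s,r)(a,b) = (sa, rb), \\
\ip{(s,r)}{(s',r')} = (\ip{s}{s'}, \ip{r}{r'}).
\end{gather*}
\end{definition}

In the next four lemmas we assume that $E := R \otimes_B S$ and $F := S \otimes_A R$ are regular.

\begin{lemma} \label{regular}
The correspondences $R$, $S$, and $X$ are regular.
\end{lemma}

\begin{proof}
We have $\phi_E(a) = \phi_R(a) \otimes 1$ and $\phi_F(b) = \phi_S(b) \otimes 1$. So $\phi_R$ and $\phi_S$ are injective, and then Lemma~\ref{compact} shows that their values are compact. The same follows for $\phi_X(a,b) = \phi_S(b) \oplus \phi_R(a)$, since $\Theta_{s,s'} \oplus 0 = \Theta_{(s,0),(s',0)}$ and $0 \oplus \Theta_{r,r'} = \Theta_{(0,r),(0,r')}$.
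\end{proof}

Denote the generators of $\OX$ by
$$\hat{a} = \pi_X(a,0), \qquad \hat{b} = \pi_X(0,b), \qquad \hat{r} = t_X(0,r), \qquad \hat{s} = t_X(s,0),$$
and let $\hA$, $\hB$, $\hR$, $\hS$ be the corresponding subsets of $\OX$. They satisfy
\begin{gather}
\hR^*\hS = 0, \qquad \hS^*\hS \subseteq \hA, \label{rel1} \\
\hR \subseteq [\hR\hB], \qquad \hS \subseteq [\hS\hA], \label{rel2} \\
\hA \subseteq [\hR\hR^*], \qquad \hB \subseteq [\hS\hS^*]. \label{rel3}
\end{gather}
Here \eqref{rel1} comes from the inner product of $X$, and \eqref{rel2} holds because approximate units converge to the identity on the right of any Hilbert module. For \eqref{rel3}, apply $\psi_{t_X}$ to $\phi_X(a,0) = 0 \oplus \phi_R(a)$, which is a limit of sums of operators $\Theta_{(0,r),(0,r')}$, and treat $\phi_X(0,b)$ in the same way.

\begin{lemma} \label{projections}
There are projections $P, Q \in \M(\OX)$ with $P + Q = 1$ such that
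$$\hA \subseteq P\OX P, \qquad \hB \subseteq Q\OX Q, \qquad \hR \subseteq P\OX Q, \qquad \hS \subseteq Q\OX P.$$
The corners $P\OX P$ and $Q\OX Q$ are full.
\end{lemma}

\begin{proof}
The right ideals $I = [\hR\OX]$ and $J = [\hS\OX]$ satisfy $I^*J = 0$ by \eqref{rel1}, so $I + J$ is closed. By \eqref{rel3} and \eqref{rel2},
$$\hA, \ \hR, \ \hS^* \subseteq I \qquad \text{and} \qquad \hB, \ \hS, \ \hR^* \subseteq J.$$
Thus the closed right ideal $I + J$ contains the generators and their adjoints, and $\OX = I \oplus J$ as a Hilbert $\OX$-module. Let $P$ and $Q$ be the projections onto $I$ and $J$. The displayed inclusions and their adjoints give the four inclusions in the statement.

A closed ideal containing $P\OX P$ contains $\hR\hR^*$ and $\hS^*\hS$. It therefore contains $\hR$ and $\hS$, and so all of $I + J$. For $Q\OX Q$, use $\hR^*\hR$ and $\hS\hS^*$ instead.
\end{proof}

\begin{lemma} \label{onto}
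There is a $*$-homomorphism $\rho : \Oe \to \OX$ with $\rho(\pi_E(a)) = \hat{a}$ and $\rho(t_E(r \otimes s)) = \hat{r}\hat{s}$. Its range is $P\OX P$.
\end{lemma}

\begin{proof}
Put $\pi(a) = \hat{a}$. Since $(t_X,\pi_X)$ is a representation,
$$(\hat{r}\hat{s})^*(\hat{r}'\hat{s}') = \hat{s}^* \, \pi_X(0,\ip{r}{r'}) \, \hat{s}' = \pi(\ip{s}{\ip{r}{r'}s'}) = \pi(\ip{r \otimes s}{r' \otimes s'}).$$
Hence $r \otimes s \mapsto \hat{r}\hat{s}$ extends to a linear contraction $t : E \to \OX$ with $t(\xi)^*t(\eta) = \pi(\ip{\xi}{\eta})$. As $\hat{a}\hat{r} = \widehat{ar}$, the pair $(t,\pi)$ is a representation of $E$. By \eqref{rel2} and \eqref{rel3},
\begin{equation} \label{key}
\hR \subseteq [\hR\hS\hS^*] = [t(E)\hS^*].
\end{equation}
So $\hA \subseteq [\hR\hR^*] \subseteq [t(E)\OX]$, and Lemma~\ref{criterion} shows that $(t,\pi)$ is coisometric. This gives $\rho$.

Let $D$ be the range of $\rho$. By Lemma~\ref{projections}, $D \subseteq P\OX P$. Since $\hB \subseteq [\hS\hS^*]$ and $\hR \subseteq [D\hS^*]$, the algebra $\OX$ is the closed span of the words whose letters come from
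$$D \subseteq P\OX P, \qquad \hS \subseteq Q\OX P, \qquad \hS^* \subseteq P\OX Q.$$
Let $w$ be such a word with $PwP \neq 0$. Because $PQ = 0$, each letter from $\hS^*$ is immediately followed by a letter from $\hS$, and each letter from $\hS$ is immediately preceded by a letter from $\hS^*$. So $w$ is a product of elements of $D$ and of $\hS^*\hS \subseteq \hA \subseteq D$. Thus $PwP = w \in D$, and $P\OX P = D$.
\end{proof}

\begin{lemma} \label{injective}
The $*$-homomorphism $\rho$ is injective.
\end{lemma}

\begin{proof}
Regard $\Oe$ as a $C^*$-algebra of operators on a Hilbert space $H$. Then $A$ acts on $H$ through $\pi_E$, and $B$ acts on the Hilbert space $K = S \otimes_A H$ through $\phi_K(b) = \phi_S(b) \otimes 1$. Define $\sigma(s) : H \to K$ and $\tau(r) : K \to H$ by
$$\sigma(s)h = s \otimes h \qquad \text{and} \qquad \tau(r)(s \otimes h) = t_E(r \otimes s)h.$$
The operator $\sigma(s)$ is bounded, with $\sigma(s)^*(s' \otimes h) = \pi_E(\ip{s}{s'})h$. The identity
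\begin{align*}
\ip{t_E(r \otimes s)h}{t_E(r' \otimes s')h'} &= \ip{h}{\pi_E(\ip{s}{\ip{r}{r'}s'})h'} \\
&= \ip{s \otimes h}{\phi_K(\ip{r}{r'})(s' \otimes h')}
\end{align*}
shows that $\tau(r)$ is well defined, with norm at most $\|r\|$. These formulas give
\begin{align*}
\sigma(s)^*\sigma(s') &= \pi_E(\ip{s}{s'}), & \phi_K(b)\sigma(s) &= \sigma(bs), \\
\tau(r)^*\tau(r') &= \phi_K(\ip{r}{r'}), & \pi_E(a)\tau(r) &= \tau(ar).
\end{align*}
In other words,
$$\tilde{t}(s,r) = \begin{pmatrix} 0 & \tau(r) \\ \sigma(s) & 0 \end{pmatrix}, \qquad \tilde{\pi}(a,b) = \begin{pmatrix} \pi_E(a) & 0 \\ 0 & \phi_K(b) \end{pmatrix}$$
is a representation of $X$ in $C := \Li(H \oplus K)$. Moreover,
\begin{equation} \label{products}
\tilde{t}(0,r)\,\tilde{t}(s,0) = t_E(r \otimes s) \oplus 0, \qquad \tilde{t}(s,0)\,\tilde{t}(s',0)^* = 0 \oplus (\Theta_{s,s'} \otimes 1).
\end{equation}
Since $\pi_E(a) \in [t_E(E)\Oe]$, the first equation gives $\tilde{\pi}(a,0) \in [\tilde{t}(X)C]$. Since $\phi_S(b)$ is compact, the second gives $\tilde{\pi}(0,b) \in [\tilde{t}(X)C]$. By Lemma~\ref{criterion}, $(\tilde{t},\tilde{\pi})$ is coisometric, and so it induces a $*$-homomorphism $\Phi : \OX \to C$.

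Now $\Phi(\rho(x)) = x \oplus 0$ when $x = \pi_E(a)$ and, by \eqref{products}, when $x = t_E(r \otimes s)$. These elements generate $\Oe$. So the equation holds for every $x \in \Oe$, and $\rho$ is injective.
\end{proof}

\begin{theorem} \label{main}
Let $E$ and $F$ be regular $C^*$-correspondences over $C^*$-algebras $A$ and $B$, respectively. Suppose that $E \cong R \otimes_B S$ and $F \cong S \otimes_A R$, and let $X$ be the bipartite inflation of $S$ by $R$. Then $\Oe$ and $\Of$ are isomorphic to complementary full corners of $\OX$. In particular, $\Oe$ and $\Of$ are Morita equivalent.
\end{theorem}

\begin{proof}
We may take $E = R \otimes_B S$ and $F = S \otimes_A R$. Lemmas~\ref{onto} and~\ref{injective} give $\Oe \cong P\OX P$. Exchanging $(A,R)$ with $(B,S)$ only reorders the summands of $X$ and of $A \oplus B$, and it exchanges $E$ with $F$ and $P$ with $Q$. Hence $\Of \cong Q\OX Q$. The two corners are complementary and full by Lemma~\ref{projections}.
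\end{proof}

\section{Non-essential $C^*$-correspondences and Further Remarks} \label{noness}

Theorem~\ref{main} contains both assertions of \cite[Theorem~3.14]{MPT}. It also contains \cite[Theorem~4.3]{MPT}, where a correspondence is allowed to be non-essential if its coefficient algebra is unital. No separate argument is needed because $P$ and $Q$ are built from $R$ and $S$, rather than from approximate units of $A$ and $B$. The following example shows the difference.

\begin{example}
Let $A = B = S = \C$, and let $R = \C^2$, with $1 \in A$ acting as the projection onto the first basis vector $r_1$. Then $E \cong R$ is regular but not essential, and $F \cong \C$. In $\OX$, the images $p$ and $q$ of the units of $A$ and $B$, together with $p' = \hat{r}_2\hat{r}_2^*$, are three mutually orthogonal, equivalent projections with sum $1$. Here $P = p + p'$ and $Q = q$, and the theorem exhibits $\Oe \cong M_2(C(\T))$ and $\Of \cong C(\T)$ as corners of $\OX \cong M_3(C(\T))$. The unit of $A$ would give only the smaller projection $p$.
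\end{example}

\begin{remark}
The Morita equivalence is known to respect the gauge actions \cite{Ery, BMR}, and this can be read off from the proof. For $z \in \T$, the map $(s,r) \mapsto t_X(zs,r)$ and $\pi_X$ form a representation of $X$, which is coisometric by Lemma~\ref{criterion}. The resulting action of $\T$ on $\OX$, which appears in \cite[Lemma~3.8]{MPT}, preserves $I$ and $J$ and so fixes $P$ and $Q$. It fixes $\hA$ and $\hB$, and it multiplies both $\hat{r}\hat{s}$ and $\hat{s}\hat{r}$ by $z$. Hence it restricts to the gauge action on each corner.
\end{remark}

\begin{remark}
By transitivity, the Morita equivalence extends to any finite chain of elementary strong shift equivalences between regular correspondences. For essential correspondences, Bilich, Dor-On, and Ruiz \cite[Theorem~B]{BDR} show that a chain whose two ends are regular can be replaced by one whose terms are all regular. Regularity cannot simply be omitted from Theorem~\ref{main}; see \cite[\S 5.2]{MPT}.
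\end{remark}

\section{Graph $C^*$-algebras: An Illustration} \label{graphs}

Let $G$ be a row-finite graph without sinks whose vertices are split into two sets $V$ and $W$, with every edge going from one set to the other. The edges leaving $V$ span a correspondence $R$, those leaving $W$ span a correspondence $S$, and $\OX \cong C^*(G)$ \cite[\S 5.1]{MPT}. The algebra $\Oe$ is the $C^*$-algebra of the graph with vertex set $V$ whose edges are the paths $ef$ of length two starting in $V$. We write $u_e$ for the partial isometry in $C^*(G)$ attached to an edge $e$.

If $e$ ends at $w \in W$, then the inclusion \eqref{key} is the identity
$$u_e = \sum_{f \text{ leaving } w} (u_e u_f)\, u_f^*,$$
which removes $u_e$ from the list of generators.

For Lemma~\ref{injective}, take a Cuntz-Krieger family $\{T_{ef}\}$ for the smaller graph, acting on $H = \bigoplus_{v \in V} H_v$. For each $w \in W$, let $K_w$ be the direct sum, over the edges $f$ leaving $w$, of a copy of the space $H_v$ at the end of $f$. Let $u_f$ be the inclusion of that copy, and for $e$ ending at $w$ let $u_e$ act on it as $T_{ef}$. This is a Cuntz-Krieger family for $G$ with $u_e u_f = T_{ef}$. So the corner theorem of Bates \cite[Theorem~5.2]{Bat} and of Drinen and Sieben \cite[Proposition~7.2]{DS} also requires no uniqueness theorem.

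\end{document}
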